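\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{euscript}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CD{\EuScript{D}}
\newcommand\CG{\EuScript{G}}
\newcommand\CU{\EuScript{U}}
\newcommand\CV{\EuScript{V}}
\newcommand\CW{\EuScript{W}}
\newcommand\CX{\EuScript{X}}
\newcommand\CY{\EuScript{Y}}
\newcommand\CZ{\EuScript{Z}}
\newcommand\FF{\mathcal{F}}
\newcommand\FZ{\mathfrak{Z}}
\newcommand\SC{\mathsf{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\bk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\forget{\mathfrak{f}}
\newcommand\fu{\mathfrak{u}}
\newcommand\vect{\mathrm{Vec}}
\newcommand\rep{\mathrm{Rep}}
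\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\nat}{Nat}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\LMod}{LMod}

\begin{document}

\title{\huge A short computation of the \\ quantum double of a finite 2-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Huang's structure theorem for the quantum double $\CD(\CG)$ of a finite 2-group $\CG$, the Hopf monoidal category reconstructed from the Drinfeld center of $2\rep(\CG)$. The Yoneda lemma turns the definition of the center, axiom by axiom, into that of an equivariant module over $\fun(\CG,\vect)$. The tensor product, cotensor product, associator and coassociator can then be read off. We also correct the fusion rule in the original statement, which misses a character when $\pi_1(\CG)$ acts nontrivially on $\pi_2(\CG)$.
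\end{abstract}

\tableofcontents

\section{Introduction}

The particles in Kitaev's 2+1D lattice model for a finite group $G$ are the modules over the quantum double $D(G)$, the crossed product of the function algebra and the group algebra \cite{Kit03}. In 3+1D the group can be replaced by a finite 2-group $\CG$, and the Hopf algebra by a Hopf monoidal category \cite{CF94,Neu97}. Huang \cite{Hua25} defined this category by Tannaka-Krein reconstruction \cite{Gre23}:
\[
\CD(\CG) \coloneqq \End(\forget) , \qquad \forget \colon \FZ_1(2\rep(\CG)) \to 2\vect ,
\]
where $\FZ_1$ is the Drinfeld center and $\forget$ is the forgetful 2-functor.

Several related computations are known. For an ordinary group, Crane and Yetter studied categorifications of $D(G)$ \cite{CY98}, and Kong, Tian and Zhou computed the center of $2\vect_G^\omega$ \cite{KTZ20}. In \cite{BBG23}, the authors computed the tube 2-algebra of a finite 2-group. The main theorem of Huang's paper \cite[Theorem 5.9]{Hua25} describes the simple objects of $\CD(\CG)$ together with its monoidal and comonoidal structures.

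Huang's proof extracts a $\CG$-grading from a half-braiding by coend calculus, shows that the grading is a module structure, and establishes a Yetter-Drinfeld condition. It then builds a half-braiding on $\FF(\CG) \boxtimes \vect_\CG$, where $\FF(\CG) = \fun(\CG,\vect)$. It shows that this object represents $\forget$ by constructing and checking 1-morphisms and 2-morphisms in the center. Finally, it transports the structure of $\End(\forget)$ to this object.

In this work one lemma replaces all of the work inside the center. The proof has three steps.
\begin{enumerate}
\item By the Yoneda lemma, a functor that depends naturally on $n$ 2-representations is the same as a functor that depends linearly on $n$ objects of $\FF(\CG)$ (Lemma \ref{lem_key}).
\item The center and the 2-category of $\FF(\CG)$-modules in $2\rep(\CG)$ are defined by the same three equations. The lemma therefore matches their objects, 1-morphisms and 2-morphisms at once.
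\item The 2-functor $\forget$ is now represented by a free module. The tensor product of $\CD(\CG)$ comes from moving a group element past a function, and the cotensor product comes from the multiplication of $\CG$.
\end{enumerate}
No half-braiding or morphism in the center has to be checked individually, and a coend appears only when we rewrite the answer in Huang's notation. We use no result of \cite{Hua25} and no structure theory of fusion 2-categories.

The idea has a classical source. The center of a braided rigid category with a coend is the category of modules over that coend. This goes back to Majid; see \cite{BV12,LZ21}, and see \cite{BFN10} for a geometric version. Lemma \ref{lem_key} is a 2-categorical case of Majid's representability property \cite[Section 9.4]{Maj95}. Crossed products of tensor categories by ordinary groups appear in \cite{Tam01}. The $\FF(\CG)$-action on a central object, the representing object and the formulas \eqref{eq_product} and \eqref{eq_coend} are due to Huang.

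\begin{rem} \label{rem_correction}
One of the five items of Huang's theorem has to be corrected. In the notation of Section \ref{sec_notation}, the fusion rule printed there is
\begin{equation} \label{eq_printed}
(\Phi(x,\phi) \boxtimes (g,\rho)) \otimes (\Phi(y,\psi) \boxtimes (h,\sigma)) = \delta_{x,gyg^{-1}} \, \delta_{\rho,g \triangleright \sigma} \, \Phi(x,\phi (g \triangleright \psi)) \boxtimes (gh,\rho) .
\end{equation}
This holds when $\pi_1(\CG)$ acts trivially on $\pi_2(\CG)$, but it is false in general, even after relabeling the simple objects. Theorem \ref{thm_main} proves the correct rule, and the other four items as stated, for every finite 2-group. We do not discuss the lattice model of \cite{Hua25}.
\end{rem}

Section \ref{sec_review} fixes the definitions. Section \ref{sec_center} contains the first two steps. Section \ref{sec_double} contains the third and ends with the theorem. In Section \ref{sec_example} we give a counterexample to \eqref{eq_printed}.

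\section{Review of finite 2-groups and Drinfeld center} \label{sec_review}

The ground field $\bk$ is algebraically closed of characteristic zero, and $2\vect$ is the symmetric monoidal 2-category of finite semisimple categories. All 2-functors and natural transformations between them are weak, with invertible structure 2-cells. As usual, we suppress the associativity, unit, symmetry and interchange constraints of $\boxtimes$. A functor on some factors of a tensor product is extended by the identity on the other factors.

\subsection{Finite 2-group and its linearizations} \label{sec_notation}

Let $G$ be a finite group, $A$ a finite abelian group with a $G$-action $\triangleright$, and $\alpha \in Z^3(G;A)$ a cocycle, which we may take to be normalized. The skeletal 2-group $\CG = \CG(G,A,\alpha)$ has objects $g \in G$, automorphism groups $\Aut(g) = A$, unit $\one = e$ and associator $\alpha_{g,h,k} \colon (gh)k \to g(hk)$. For $a \in \Aut(g)$ and $b \in \Aut(h)$ we have $a \otimes b = a (g \triangleright b)$. The group $G$ acts on the character group $\hat A$ by $(g \triangleright \rho)(a) = \rho(g^{-1} \triangleright a)$.

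The objects of $2\rep(\CG)$ are finite semisimple categories with a $\CG$-action, written $(g,v) \mapsto gv$. Its 1-morphisms and 2-morphisms are equivariant functors and equivariant natural transformations. Its tensor product is $\boxtimes$ with the diagonal action. We use two categories attached to $\CG$ (see \cite{HZ23}).
\begin{itemize}
\item $\vect_\CG$ is the Karoubi completion of the linearization of $\CG$, with $\CG$ acting by left multiplication. Functors from $\CG$ to a finite semisimple category are the same as linear functors from $\vect_\CG$. Each $g \in \CG$ splits into simple objects $(g,\rho)$ with $\rho \in \hat A$, where $a \in \Aut(g)$ acts on $(g,\rho)$ by $\rho(a)$.
\item $\FF = \FF(\CG) \coloneqq \fun(\CG,\vect)$ has the pointwise tensor product, whose unit is the constant functor $\varepsilon$. For $i \in \vect_\CG$ put $\Phi(i) \coloneqq \vect_\CG(i,-)$. The simple objects of $\FF$ are the $\Phi(x,\phi)$. This functor is supported at $x$, where its value is the line on which $\Aut(x)$ acts by $\phi$.
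\end{itemize}
For $\CV \in 2\vect$ we identify $\CV \boxtimes \FF^{\boxtimes n}$ with $\fun(\CG^n,\CV)$. The product $\otimes \colon \FF \boxtimes \FF \to \FF$ is then restriction to the diagonal.

\subsection{Conjugation action}

Since $g \otimes -$ is an equivalence, for $x,g \in \CG$ there is an object $x^g$ with an isomorphism $\kappa \colon g \, x^g \to xg$, and this pair is unique up to a unique isomorphism. Hence $x^g$ is a functor of both $x$ and $g$. There is also a unique $\theta \colon x^{gh} \to (x^g)^h$ such that
\[
(gh) \, x^{gh} \xrightarrow{\theta} (gh)(x^g)^h \xrightarrow{\alpha} g (h (x^g)^h) \xrightarrow{\kappa} g (x^g h) \xrightarrow{\alpha^{-1}} (g \, x^g) h \xrightarrow{\kappa} (xg)h \xrightarrow{\alpha} x(gh)
\]
equals $\kappa$. By uniqueness, $\theta$ satisfies the pentagon axiom of a right action. We take $x^g = g^{-1}xg$ and $\kappa = 1$. Then $b \in \Aut(x)$ and $a \in \Aut(g)$ induce the automorphism $b^a$ of $x^g$ determined by $a \otimes b^a = b \otimes a$. Explicitly,
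\begin{equation} \label{eq_conjugation}
b^a = g^{-1} \triangleright \bigl( b \, a^{-1} (x \triangleright a) \bigr) , \qquad
\theta = (gh)^{-1} \triangleright \frac{\alpha(g,x^g,h)}{\alpha(x,g,h) \, \alpha(g,h,x^{gh})} .
\end{equation}

Now $\CG$ acts on $\FF$ by $({}^g F)(x) \coloneqq F(x^g)$, with associator $F(\theta) \colon {}^{gh}F \to {}^g({}^h F)$. This action preserves the pointwise tensor product strictly, so $\FF$ is an algebra in $2\rep(\CG)$.

\subsection{Drinfeld center and modules}

We recall the center \cite{BN96,Cra98} in the form of \cite[Section 2]{KTZ20}, with half-braidings directed from $\CV \boxtimes \CZ$ to $\CZ \boxtimes \CV$ as in \cite{Hua25}. Using the symmetry, we regard them as endofunctors of $\CV \boxtimes \CZ$. All the following data lie in $2\rep(\CG)$.
\begin{itemize}
\item An object of $\FZ_1(2\rep(\CG))$ is an object $\CZ$ with a natural equivalence $\zeta_\CV \colon \CV \boxtimes \CZ \to \CV \boxtimes \CZ$ and an invertible modification $\mu_{\CV,\CW} \colon \zeta_{\CV \boxtimes \CW} \Rightarrow \zeta_\CV \zeta_\CW$ such that
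\begin{equation} \label{eq_object}
(\mu_{\CU,\CV} \, \zeta_\CW) \cdot \mu_{\CU \boxtimes \CV,\CW} = (\zeta_\CU \, \mu_{\CV,\CW}) \cdot \mu_{\CU,\CV \boxtimes \CW} .
\end{equation}
\item A 1-morphism $(\CY,\eta,\nu) \to (\CZ,\zeta,\mu)$ is a 1-morphism $P \colon \CY \to \CZ$ with an invertible modification $\pi_\CV \colon P \eta_\CV \Rightarrow \zeta_\CV P$ such that
\begin{equation} \label{eq_1-morphism}
(\mu_{\CV,\CW} \, P) \cdot \pi_{\CV \boxtimes \CW} = (\zeta_\CV \, \pi_\CW) \cdot (\pi_\CV \, \eta_\CW) \cdot (P \, \nu_{\CV,\CW}) .
\end{equation}
\item A 2-morphism $(P,\pi) \Rightarrow (P',\pi')$ is a 2-morphism $\lambda \colon P \Rightarrow P'$ such that
\begin{equation} \label{eq_2-morphism}
\pi'_\CV \cdot (\lambda \, \eta_\CV) = (\zeta_\CV \, \lambda) \cdot \pi_\CV .
\end{equation}
\end{itemize}
The tensor product $\CY \boxtimes \CZ$ has the half-braiding $\zeta_\CV \eta_\CV$, and the unit $\vect$ has the identity half-braiding.

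Now replace $\CU,\CV,\CW$ by objects of $\FF$, their product $\boxtimes$ by $\otimes$, and $\zeta_\CV$ by $m_F \coloneqq m(F \boxtimes -)$ for a functor $m \colon \FF \boxtimes \CZ \to \CZ$. The three equations become the axioms of a module category, a module functor and a module natural transformation. Unitality is the condition that $m_\varepsilon$ is an equivalence \cite[Section 7.1]{EGNO15}. The unit constraint is obtained by cancelling $m_\varepsilon$ in $\mu_{\varepsilon,\varepsilon}$, and \eqref{eq_1-morphism} at $(\varepsilon,\varepsilon)$ shows that module functors preserve it. Requiring $m,\mu,P,\pi,\lambda$ to be equivariant gives the 2-category $\LMod_\FF(2\rep(\CG))$.

\subsection{Yoneda lemma and quantum double}

A linear 2-functor $\fu \colon \SC \to 2\vect$ is \emph{represented} by $H \in \SC$ and $h \in \fu(H)$ if evaluation at $h$ is an equivalence $\Hom(H,X) \to \fu(X)$ for all $X$. For example, the forgetful 2-functor of $2\rep(\CG)$ is represented by $\one \in \vect_\CG$. In this situation, let $K \colon \SC^n \to 2\vect$ be a 2-functor that is linear in each variable. The 2-categorical Yoneda lemma \cite[Section 8.3]{JY21}, applied to one variable at a time, gives an equivalence
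\begin{equation} \label{eq_Yoneda}
\nat(\fu^{\boxtimes n},K) \xrightarrow{\ \simeq\ } K(H,\ldots,H) , \qquad t \mapsto t_{H,\ldots,H}(h^{\boxtimes n}) .
\end{equation}
Here $\fu^{\boxtimes n}(X_1,\ldots,X_n) = \fu(X_1) \boxtimes \cdots \boxtimes \fu(X_n)$, and $\nat$ is the category of natural transformations and modifications. In particular $\End(\fu)^{\boxtimes n} \simeq \End(\fu^{\boxtimes n})$. We will see that this applies to $\forget$.

The structure of $\CD(\CG) = \End(\forget)$ is defined as follows \cite{Gre23,Hua25}. The tensor product is composition. The cotensor product is $\Delta(d)_{\CY,\CZ} \coloneqq d_{\CY \boxtimes \CZ}$, and the counit is $d \mapsto d_\vect$. The coassociator comes from identifying both $(1 \boxtimes \Delta)\Delta(d)$ and $(\Delta \boxtimes 1)\Delta(d)$ with $d_{\CX \boxtimes \CY \boxtimes \CZ}$.

\section{Half-braidings and \texorpdfstring{$\FF(\CG)$}{F(G)}-modules} \label{sec_center}

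\subsection{Natural transformations from matrix coefficients}

For $\CV \in 2\rep(\CG)$ define
\[
c_\CV \colon \CV \to \CV \boxtimes \FF = \fun(\CG,\CV) , \qquad c_\CV(v)(x) \coloneqq xv .
\]
Acting by $\kappa$ gives an isomorphism
\[
(g \, c_\CV(v))(x) = g(x^g v) \simeq x(gv) = c_\CV(gv)(x) ,
\]
and its compatibility with products $gh$ is the definition of $\theta$. So $c_\CV$ is equivariant. It is natural in $\CV$ through the isomorphisms $P(xv) \simeq xP(v)$ of an equivariant functor $P$.

Let $\CY,\CZ \in 2\rep(\CG)$ and $n \geq 0$. For a linear functor $m \colon \FF^{\boxtimes n} \boxtimes \CY \to \CZ$ put
\[
T(m)_{\CV_1,\ldots,\CV_n} \coloneqq m \circ c_{\CV_1} \cdots c_{\CV_n} \colon \CV_1 \boxtimes \cdots \boxtimes \CV_n \boxtimes \CY \to \CV_1 \boxtimes \cdots \boxtimes \CV_n \boxtimes \CZ ,
\]
where $c_{\CV_j}$ supplies the $j$-th copy of $\FF$. This is natural in $\CV_1,\ldots,\CV_n \in 2\rep(\CG)$.

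\begin{lem} \label{lem_key}
The functor
\[
T \colon \Hom(\FF^{\boxtimes n} \boxtimes \CY,\CZ) \to \nat(\CV_1 \boxtimes \cdots \boxtimes \CV_n \boxtimes \CY , \, \CV_1 \boxtimes \cdots \boxtimes \CV_n \boxtimes \CZ)
\]
is an equivalence, whether the morphisms on both sides are taken in $2\vect$ or in $2\rep(\CG)$.
\end{lem}

\begin{proof}
First take them in $2\vect$. By \eqref{eq_Yoneda}, evaluation at $\one \in \vect_\CG$ in each variable identifies the target with $\fun_\bk(\CY,\vect_\CG^{\boxtimes n} \boxtimes \CZ)$. The object $c_{\vect_\CG}(\one)$ is the inclusion $\CG \to \vect_\CG$, that is,
\[
R \coloneqq \bigoplus_{x,\phi} \, (x,\phi) \boxtimes \Phi(x,\phi) \in \vect_\CG \boxtimes \FF .
\]
So $T$ becomes
\[
m \mapsto \bigoplus_i \, i \boxtimes m(\Phi(i) \boxtimes -) ,
\]
where $i$ runs over the simple objects of $\vect_\CG^{\boxtimes n}$, and $\Phi(i)$ over those of $\FF^{\boxtimes n}$. Both source and target are the category of families of linear functors $\CY \to \CZ$ indexed by $i$, and this functor is the identity on such families.

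The 2-group $\CG$ acts on both of these categories by $t \mapsto g \circ t \circ g^{-1}$. An equivariant structure on $t$ is a family of isomorphisms $g \circ t \circ g^{-1} \simeq t$ that is natural and multiplicative in $g$. Thus on each side the version in $2\rep(\CG)$ is the category of homotopy fixed points of the version in $2\vect$. Since $T$ is composition with the equivariant transformation $c_{\CV_1} \cdots c_{\CV_n}$, it is an equivariant functor. An equivariant equivalence induces an equivalence on homotopy fixed points.
\end{proof}

\subsection{Drinfeld center as a module 2-category}

The functors $T$ obey two rules:
\begin{equation} \label{eq_rules}
T(m)_{\CV} \, T(m')_{\CW} = T(m \circ (1 \boxtimes m'))_{\CV,\CW} , \qquad
T(m)_{\ldots,\CV \boxtimes \CW,\ldots} = T(m \circ \otimes)_{\ldots,\CV,\CW,\ldots} .
\end{equation}
In the first rule $\CV$ and $\CW$ may be lists, possibly empty. It holds because $c_\CV$ and $m'$ act on different tensor factors. The second holds because $x(v \boxtimes w) = xv \boxtimes xw$ is the restriction of $(x,y) \mapsto xv \boxtimes yw$ to the diagonal. For three factors, both ways of applying it give the restriction to the diagonal of $\CG^3$. So these rules involve only the suppressed constraints of $\boxtimes$, and they hold equally for 2-morphisms in place of $m$ and $m'$.

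\begin{prop} \label{prop_center}
Applying $T$ to all structure data gives an equivalence
\[
\LMod_\FF(2\rep(\CG)) \simeq \FZ_1(2\rep(\CG))
\]
that commutes with the forgetful 2-functors to $2\rep(\CG)$.
\end{prop}

\begin{proof}
For the moment, drop the requirements that $m_\varepsilon$ and $\zeta_\CV$ be equivalences. By Lemma \ref{lem_key} for $n = 1$, every $\zeta$ is isomorphic to some $T(m)$. We can transport $\mu$ along this isomorphism, so it suffices to consider objects with $\zeta = T(m)$.

By \eqref{eq_rules}, $T$ takes the source and target of $\mu$ and $\pi$ for modules to those for the center. As $T$ is fully faithful for $n = 2$ and $n = 1$, it gives bijections between the choices of $\mu$ and between the choices of $\pi$. Again by \eqref{eq_rules}, $T$ takes each side of the module version of \eqref{eq_object}, \eqref{eq_1-morphism}, \eqref{eq_2-morphism} to the same side of the center version. As $T$ is faithful for $n = 3,2,1$, each equation holds in one version if and only if it holds in the other. In both versions 1-morphisms are composed by pasting the cells $\pi$, which $T$ preserves. So the two 2-categories are equivalent.

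It remains to match the two dropped requirements. If every $T(m)_\CV$ is an equivalence, then so is $m_\varepsilon = T(m)_\vect$. Conversely, let $\CZ$ be a unital module. Then $\CV \boxtimes \CZ$ is a module category over $\vect_\CG \boxtimes \FF = \fun(\CG,\vect_\CG)$ with the pointwise product, and $T(m)_\CV$ is the action of $R$. The object $R \colon x \mapsto x$ has the tensor inverse $x \mapsto x^*$, where $x^*$ is the inverse of $x$ in $\CG$. Hence $T(m)_\CV$ is an equivalence.
\end{proof}

\section{The structure of the quantum double} \label{sec_double}

From now on we identify central objects with $\FF$-modules in $2\rep(\CG)$. Write $[F]$ and $[g]$ for the objects of $\CD(\CG)$ given by the actions of $F \in \FF$ and $g \in \CG$.

\subsection{Underlying category}

\begin{cor} \label{cor_underlying}
The 2-functor $\forget$ is representable, and the following linear functor is an equivalence:
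\[
\Theta \colon \FF \boxtimes \vect_\CG \to \CD(\CG) , \qquad F \boxtimes g \mapsto [F][g] .
\]
\end{cor}

\begin{proof}
Consider the free module $\FF \boxtimes \vect_\CG$. Restriction along $\varepsilon \boxtimes -$, whose inverse is $P \mapsto m \circ (1 \boxtimes P)$, followed by evaluation at $\one$ gives
\[
\Hom_\FF(\FF \boxtimes \vect_\CG,\CZ) \simeq \Hom_{2\rep(\CG)}(\vect_\CG,\CZ) \simeq \CZ .
\]
So $\varepsilon \boxtimes \one$ represents $\forget$. By \eqref{eq_Yoneda}, evaluation at this object is an equivalence $\CD(\CG) \to \FF \boxtimes \vect_\CG$. It sends $[F][g]$ to $F \boxtimes g$, naturally in $F$ and $g$.
\end{proof}

\subsection{Tensor product and associator}

The associators of the two actions and the equivariant structure of $m$ are isomorphisms
\[
[F][F'] \simeq [F \otimes F'] , \qquad [g][h] \simeq [gh] , \qquad [g][F] \simeq [{}^g F][g] .
\]
Equivariant module functors preserve all three, so they are isomorphisms in $\CD(\CG)$. We call the first two \emph{merging} and the third \emph{moving}. In the word $[F][g][F'][h]$, move $[g]$ to the right and merge. This shows that, under $\Theta$,
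\begin{equation} \label{eq_product}
(F \boxtimes g) \otimes (F' \boxtimes h) \simeq (F \otimes {}^g F') \boxtimes gh ,
\end{equation}
naturally in $F,F' \in \FF$ and $g,h \in \CG$. The unit is $\varepsilon \boxtimes \one$.

The associator compares the two ways of reducing $[F][g][F'][h][F''][k]$ by \eqref{eq_product}.
\begin{itemize}
\item The left bracketing merges $[g][h]$ and moves the result past $[F'']$. Since $m$ is an equivariant functor, we may instead move $[h]$ and $[g]$ separately and merge afterwards. The two results are related by $F''(\theta) \colon {}^{gh}F'' \to {}^g({}^h F'')$.
\item The right bracketing merges $[F'][{}^h F'']$ and moves $[g]$ past the result. Since $\mu$ is equivariant, we may instead move $[g]$ past the two letters separately and merge afterwards.
\end{itemize}
Both reductions now begin with the same three moves, which lead to $[F][{}^g F'][{}^g({}^h F'')][g][h][k]$. Then one merges from the left and the other from the right. By the pentagon axioms of the two actions, the associator is therefore
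\begin{equation} \label{eq_associator}
(1 \otimes 1 \otimes F''(\theta)) \boxtimes \alpha_{g,h,k} \colon (F \otimes {}^g F' \otimes {}^{gh} F'') \boxtimes (gh)k \to (F \otimes {}^g F' \otimes {}^g({}^h F'')) \boxtimes g(hk) ,
\end{equation}
where we omit the associator of $\vect$.

\subsection{Cotensor product and coassociator} \label{sec_cotensor}

By their definitions, the cotensor product, counit and coassociator of $\End(\forget)$ respect composition. So it suffices to find them on $[g]$ and $[F]$. The 2-group acts diagonally on tensor products and trivially on $\vect$. Hence $\Delta[g] = [g] \boxtimes [g]$, the counit of $[g]$ is $\bk$, and its coassociator is the identity.

For $[F]$ we need the functor by which $\FF$ acts on $\CY \boxtimes \CZ$. By the $2\vect$ version of Lemma \ref{lem_key}, it is determined by the half-braiding $T(m_\CZ)_\CV \, T(m_\CY)_\CV$. This half-braiding first sends $v \in \CV$ to
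\[
\bigl( (r,s) \mapsto s(rv) \bigr) \in \CV \boxtimes \FF \boxtimes \FF ,
\]
and then lets the two copies of $\FF$ act on $\CY$ and $\CZ$. Define $\Delta_\FF \colon \FF \to \FF \boxtimes \FF$ by
\begin{equation} \label{eq_coproduct}
\Delta_\FF(F)(r,s) \coloneqq F(sr) .
\end{equation}
The associator $s(rv) \simeq (sr)v$ of $\CV$ then gives
\begin{equation} \label{eq_tensor_half-braiding}
T(m_\CZ)_\CV \, T(m_\CY)_\CV \simeq T\bigl( (m_\CY \boxtimes m_\CZ) \circ \Delta_\FF \bigr)_\CV .
\end{equation}
This isomorphism takes place before $m_\CY$ and $m_\CZ$ are applied, so it is natural in $\CY$ and $\CZ$. Thus $\Delta[F]$ is the action of $\Delta_\FF(F)$. In the same way, the identity half-braiding of $\vect$ is the image under $T$ of $F \mapsto F(\one)$, so the counit of $[F]$ is $F(\one)$.

For three central objects, the two ways of iterating \eqref{eq_tensor_half-braiding} use the isomorphisms
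\[
t(s(rv)) \simeq (ts)(rv) \simeq ((ts)r)v , \qquad t(s(rv)) \simeq t((sr)v) \simeq (t(sr))v .
\]
By the pentagon axiom of $\CV$, they differ by the action of $\alpha_{t,s,r}$ on $v$. Since $T$ is faithful, the coassociator $(1 \boxtimes \Delta)\Delta[F] \to (\Delta \boxtimes 1)\Delta[F]$ is given at $(r,s,t) \in \CG^3$ by
\begin{equation} \label{eq_coassociator}
F(\alpha_{t,s,r}) \colon F((ts)r) \to F(t(sr)) .
\end{equation}

\subsection{Simple objects and fusion rules}

For $y \in G$ and $\psi \in \hat A$, define a character $\partial_y \psi \in \hat A$ by
\[
(\partial_y \psi)(a) \coloneqq \psi(y \triangleright a) \, \psi(a)^{-1} .
\]
We can now state the structure of $\CD(\CG)$ in full.

\begin{thm} \label{thm_main}
For every finite skeletal 2-group $\CG = \CG(G,A,\alpha)$, the equivalence $\Theta$ identifies $\CD(\CG)$ with $\FF(\CG) \boxtimes \vect_\CG$, and the following hold.
\begin{enumerate}[(1)]
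\item The simple objects are $\Phi(x,\phi) \boxtimes (g,\rho)$ for $x,g \in G$ and $\phi,\rho \in \hat A$.
\item The tensor product is \eqref{eq_product}. On simple objects,
\begin{multline} \label{eq_fusion}
(\Phi(x,\phi) \boxtimes (g,\rho)) \otimes (\Phi(y,\psi) \boxtimes (h,\sigma)) \\
\simeq \delta_{x,gyg^{-1}} \, \delta_{\rho, \, g \triangleright (\sigma \, \partial_y \psi)} \, \Phi(x,\phi (g \triangleright \psi)) \boxtimes (gh,g \triangleright \sigma) .
\end{multline}
This agrees with \eqref{eq_printed} whenever $y \triangleright \psi = \psi$.
\item The associator is \eqref{eq_associator}, with $\theta$ as in \eqref{eq_conjugation}. In particular, it is trivial on $\FF(\CG)$ and induced by $\alpha$ on $\vect_\CG$.
\item The counit is $F \boxtimes g \mapsto F(\one)$, and the cotensor product is
\begin{equation} \label{eq_coend}
\Delta(\Phi(x) \boxtimes g) \simeq \int^{s \in \CG} \Phi(s^* \otimes x) \boxtimes g \boxtimes \Phi(s) \boxtimes g .
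\end{equation}
\item The coassociator is induced by $\alpha$ on $\FF(\CG)$, as in \eqref{eq_coassociator}, and is trivial on $\vect_\CG$.
\end{enumerate}
\end{thm}

\begin{proof}
Item (1) follows from Corollary \ref{cor_underlying}. Items (3) and (5) and the counit were computed above. The two special cases in (3) are $g = h = k = \one$ and $F = F' = F'' = \varepsilon$. For (4), combine $\Delta[g] = [g] \boxtimes [g]$ with \eqref{eq_coproduct} and the co-Yoneda formula:
\[
\Delta_\FF(\Phi(x))(r,t) = \vect_\CG(x,t \otimes r) \simeq \int^{s \in \CG} \vect_\CG(s^* \otimes x,r) \otimes \vect_\CG(s,t) .
\]

For (2), formula \eqref{eq_conjugation} shows that ${}^g \Phi(y,\psi) \simeq \Phi(gyg^{-1},g \triangleright \psi)$. It also shows that $a \in \Aut(g)$ acts on this object by the scalar
\[
\psi(yg^{-1} \triangleright a) \, \psi(g^{-1} \triangleright a)^{-1} = (g \triangleright \partial_y \psi)(a) .
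\]
From $a \otimes b = a(g \triangleright b)$ we get $g \otimes (h,\sigma) = (gh,g \triangleright \sigma)$, on which $a$ acts by $(g \triangleright \sigma)(a)$. Therefore \eqref{eq_product} gives
\[
(\Phi(x,\phi) \boxtimes g) \otimes (\Phi(y,\psi) \boxtimes (h,\sigma)) \simeq \delta_{x,gyg^{-1}} \, \Phi(x,\phi (g \triangleright \psi)) \boxtimes (gh,g \triangleright \sigma) ,
\]
and $\Aut(g)$ acts on this object by the character $g \triangleright (\sigma \, \partial_y \psi)$. Replacing $g$ by $(g,\rho)$ selects the summand on which $\Aut(g)$ acts by $\rho$. This is \eqref{eq_fusion}.
\end{proof}

\begin{rem}
Formula \eqref{eq_product} agrees with the one derived in \cite[Section 5.5]{Hua25}. The discrepancy arises only in passing to simple objects. The object $g$ occurs twice on the right side of \eqref{eq_product}, and $\Aut(g)$ acts through both occurrences. Omitting its action on ${}^g F'$ gives \eqref{eq_printed}.
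\end{rem}

\section{Example: \texorpdfstring{$\Zb_2$ acting on $\Zb_3$}{Z2 acting on Z3}} \label{sec_example}

The unit of $\CD(\CG)$ is the direct sum of the simple objects $\one_{x,\rho} \coloneqq \Phi(x,1) \boxtimes (e,\rho)$. By \eqref{eq_fusion}, the simple object $X = \Phi(x,\phi) \boxtimes (g,\rho)$ links two of them:
\[
\one_{x, \, \rho \, \partial_x \phi} \otimes X \simeq X \simeq X \otimes \one_{g^{-1}xg, \, g^{-1} \triangleright \rho} .
\]
The classes of linked summands of the unit index the indecomposable direct summands of the monoidal category $\CD(\CG)$. Their number does not depend on how the simple objects are labeled.

Let $G = \Zb_2 = \{e,u\}$ act on $A = \Zb_3$ by inversion, let $\alpha = 1$, and write $\hat A = \{1,\omega,\omega^2\}$. Then $\partial_e \phi = 1$ and $\partial_u \phi = \phi^{-2} = \phi$. So there are three classes:
\[
\{\one_{e,1}\} , \qquad \{\one_{e,\omega},\one_{e,\omega^2}\} , \qquad \{\one_{u,1},\one_{u,\omega},\one_{u,\omega^2}\} .
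\]
Under \eqref{eq_printed} the factor $\partial_x \phi$ would be absent. The last class would split in two, giving four classes. Hence no relabeling makes \eqref{eq_printed} true for this 2-group.

The number three also has an independent physical check. Gauging $A$ replaces this 2-group by the ordinary group $\hat A \rtimes G = S_3$ without changing the center (see for example \cite{Bar25}). By \cite[Theorem 1.1]{KTZ20}, the center of $2\vect_{S_3}$ has one component for each of the three conjugacy classes of $S_3$.

\end{document}
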